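\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\CRep}{\mathcal{R}\mathrm{ep}}
\newcommand{\Db}{{\bar D}}
\newcommand{\br}{{\bar\rho}}
\newcommand{\bv}{\mathbf{v}}
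\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fS}{\mathfrak{S}}

\title[Algebraic Families via Lattices and Traces]
{Algebraic Families of Galois Representations via Lattices and Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang-Erickson's theorem that the moduli of continuous
representations of a profinite group is algebraizable over the pseudodeformation
ring, together with his comparison of this ring with the ring of invariants. The
proof consists of a bound on nil algebras, a stable lattice argument, and one
trace identity. We then deduce the existence and geometry of the potentially
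semi-stable loci from theorems of Liu, Kisin and Bellovin, with no $p$-adic Hodge
theory over non-local coefficient rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $G$ be a profinite group, let $k$ be a finite field of characteristic $p$, and
let $\Db$ be a continuous $d$-dimensional pseudorepresentation of $G$ over $k$, in
the sense of Chenevier \cite{Che}. It is the determinant of a unique semi-simple
$\br: G \to \GL_d(\bar k)$, and it has a universal deformation ring $(R_\Db,\fm)$.
When $\br$ is reducible, the representations above $\Db$ can move in algebraic
families of positive dimension. Wang-Erickson \cite{WE} showed that they fit into
a single stack of finite type over $R_\Db$. Our purpose is to prove this theorem
more simply.

Let $\hat\psi: \CRep_\Db \to \Spf R_\Db$ be the groupoid of continuous
representations of $G$ with residual pseudorepresentation $\Db$, on projective
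modules over admissible $\bZ_p$-algebras (see \S\ref{subsec:alg}). Call $\Db$
\emph{multiplicity-free} if the simple factors of $\br$ are pairwise
non-isomorphic.

\begin{thmA}[{\cite[Thm.\ A, Thm.\ 3.8]{WE}}; \S\ref{subsec:alg}]
Assume that $H^1(G,\ad\br)$ is finite-dimensional, as it is under Mazur's
condition $\Phi_p$. Then $R_\Db$ is Noetherian, and the following hold.
\begin{enumerate}
\item There is an algebraic stack of finite type
$\psi: \Rep_\Db \to \Spec R_\Db$ whose $\fm$-adic completion is $\hat\psi$. Thus
$\CRep_\Db$ is a formal algebraic stack, formally of finite type over
$\Spf R_\Db$.
\item The map $\nu: \Spec \psi_*\cO_{\Rep_\Db} \to \Spec R_\Db$ is a finite
universal homeomorphism, and $\nu[1/p]$ is an isomorphism. The map $\psi$ is
universally closed. Each of its geometric fibers is connected, and has the
semi-simple representation as its only closed point.
\item For multiplicity-free $\Db$, the map $\nu$ is an isomorphism and $\psi$ is a
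good moduli space.
\end{enumerate}
\end{thmA}

The proof in \cite{WE} draws on polynomial identity rings, the structure of
pseudorepresentations over imperfect fields, adequate moduli spaces, Procesi's
embedding theorem, and the structure theory of generalized matrix algebras. The
treatment in \cite{BIP} quotes the main steps from \cite{WE}. Pa\v{s}k\=unas and
Quast \cite{PQ1,PQ2} have extended the finiteness and homeomorphism statements to
reductive groups, using Lafforgue's pseudocharacters, Seshadri's invariant theory,
and a reduction from $\Phi_p$ to finitely generated groups.

We appeal to none of these results for Theorem A. We take as given Chenevier's
foundational facts (P1)--(P3) below, which \cite{WE} also assumes, along with
Schur--Weyl duality and standard commutative algebra. Three observations account
for the savings.

First, both finiteness theorems, for $R_\Db$ and for the universal
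Cayley--Hamilton algebra, follow from one bound on the finite quotients of $k[G]$
in which $\ker\br$ satisfies $x^{2d}=0$. Second, the existence of stable lattices
shows directly that $\psi$ is closed and that invariants are integral, so
geometric reductivity is not needed. Third, a multiplicity-free
pseudorepresentation is given by an explicit formula in its trace, in every
characteristic. Part (3) and the characteristic zero assertion of (2) then have a
common proof.

The other two theorems of \cite{WE} can be deduced quickly. Let $G=G_K$ with
$K/\bQ_p$ finite. Fix a Galois type $\tau$ and a Hodge type $\bv$, as in
\cite{Kis}, defined over a finite extension $F$ of $W(k)[1/p]$, and extend scalars
to its ring of integers $\cO$. A representation \emph{has type} $(\tau,\bv)$ if it
is potentially semi-stable with these types. In the \emph{crystalline case}, read
``crystalline'' for ``semi-stable'' throughout.

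\begin{thmB}[\S\ref{subsec:loci}]
There is a closed substack $\Rep^{\tau,\bv}_\Db \subset \Rep_\Db$ whose points in
finite $F$-algebras are exactly those of type $(\tau,\bv)$. Its completion
$\CRep^{\tau,\bv}_\Db \subset \CRep_\Db$ has the same property. After inverting
$p$, the framed versions of both are reduced, locally complete intersections,
equi-dimensional, and regular on a dense open subset. In the crystalline case they
are regular.
\end{thmB}

\begin{thmC}[\S\ref{subsec:rings}]
Let $\Spec R^{\tau,\bv}_\Db$ be the scheme-theoretic image of
$\Rep^{\tau,\bv}_\Db$. A point of $\Spec R_\Db$ in a finite extension of $F$ lies
on it exactly when the associated semi-simple representation has type
$(\tau,\bv)$. The ring $R^{\tau,\bv}_\Db[1/p]$ is the unique reduced quotient of
$R_\Db[1/p]$ with this property. In the crystalline case it is pseudo-rational,
hence normal and Cohen--Macaulay.
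\end{thmC}

In \cite{WE} the formal locus is built by redoing Kisin's theory over non-local
rings. The algebraic statements there require that $\Db$ be multiplicity-free, or
else a formal GAGA hypothesis. A'Campo, Hevesi, Thorne and Whitmore \cite{AHTW}
constructed the pseudodeformation rings without either assumption, by combining
\cite{WWE} with finiteness of the cohomology of reductive groups. We also start
from the idea of \cite{WWE}, but afterwards we need only Seshadri's theorem that
invariants separate closed stable subsets.

\subsection{Summary Outline}
Section 2 compares a ring with the invariants of the representation scheme of a
finite algebra over it. No topology on a group is involved. Section 3 produces the
finite algebra from $G$ and completes the proof of Theorem A. Section 4 deduces
Theorems B and C.

\subsection{Acknowledgements}
Several ingredients are borrowed. Algebraizing through the Cayley--Hamilton
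algebra is the idea of \cite{WE}, and a stable lattice already occurs in the proof
of \cite[Thm.\ 2.20]{WE}. The induction in \S\ref{subsec:lattices} is a step of
Nagata's proof of finite generation \cite{Nag}. The retraction in
\S\ref{subsec:traces} is Procesi's in characteristic zero \cite{Pro87}, and its
torus version is close to \cite[Prop.\ 1.3.13]{BC}. Lemma \ref{lem:nil} is
Levitzki's theorem \cite{Lev}, with a classical proof. Bounding the tangent space
through a nilpotent quotient and an $\Ext$ group is Chenevier's method for $p>d$
\cite[\S2]{Che}. Completion of a normal scheme at a closed orbit, as in Lemma
\ref{lem:components}, is used for another purpose in \cite[\S3]{PQ2}.

\section{Moduli of Representations of a Finite Algebra}

\subsection{Representations and Pseudorepresentations}
\label{subsec:defs}
Let $R$ be a commutative ring and $E$ an associative $R$-algebra. A
$d$-dimensional \emph{pseudorepresentation} $D: E \to R$ consists of maps
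$E\otimes_R B \to B$, natural in the commutative $R$-algebra $B$, which are
multiplicative, unital, and homogeneous of degree $d$. If the $x_i$ span $E$, then
$D$ is determined by the polynomials $D(\sum t_ix_i)$. The characteristic
polynomial of $x$ is $D(t-x)$. The \emph{trace} $T(x)$ is the coefficient of $t$
in $D(1+tx)$; it is linear in $x$, and $T(xy)=T(yx)$. Let $\CH(D)$ be the smallest
two-sided ideal modulo which every element satisfies its characteristic
polynomial, after every extension of scalars. We use the following facts.

\begin{itemize}
\item[(P1)] The $x \in E$ with $D(y+tx)=D(y)$ identically form a two-sided ideal
$\ker D$. The law $D$ factors through $E/\ker D$, and $\CH(D)\subset\ker D$
\cite[\S1.17]{Che}. (Chenevier derives the inclusion from a theorem of Vaccarino.)
\item[(P2)] Over an algebraically closed field, $D$ is the determinant of a
semi-simple representation, unique up to isomorphism \cite[Thm.\ 2.12]{Che}.
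\end{itemize}

For the rest of this section $E$ is finite as an $R$-module. The $R$-algebra maps
$\rho: E \to M_d(B)$ with $\det\circ\rho = D\otimes_R B$ are then the $B$-points
of an affine scheme $X=\Spec A$ of finite type over $R$. Indeed, the entries of
the $\rho(x_i)$ generate $A$, and each condition on $\rho$ is a system of
polynomial equations in them. The group $\GL_d$ acts by conjugation, and
$[X/\GL_d]$ classifies such representations on vector bundles. Write
\[
\psi: [X/\GL_d] \longrightarrow \Spec R, \qquad
\nu: \Spec A^{\GL_d} \longrightarrow \Spec R .
\]
Here $A^{\GL_d}=\psi_*\cO$. The map $\psi$ is a \emph{good moduli space} if $\nu$
is an isomorphism and $\psi_*$ is exact on quasi-coherent sheaves.

\subsection{Stable Lattices and Invariants}
\label{subsec:lattices}
In this subsection $R$ is a complete Noetherian local ring. ``Stable'' means
stable under $\GL_d$ when applied to ideals and subsets.

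\begin{lem}
\label{lem:lattice}
Let $V$ be a valuation ring with fraction field $\Omega$. If $x: A\to\Omega$ maps
$R$ into $V$, then some $\GL_d(\Omega)$-conjugate of $x$ maps $A$ into $V$.
\end{lem}

\begin{proof}
The $V$-module spanned by $\rho_x(E)V^d$ is finitely generated and torsion-free,
so it is free of rank $d$. It is preserved by $E$. Write $\rho_x$ in a basis of
it.
\end{proof}

\begin{lem}
\label{lem:integral}
If $A'$ is a finite $A$-algebra with a compatible action of $\GL_d$, then
$(A')^{\GL_d}$ is integral over $R$.
\end{lem}

\begin{proof}
Let $f$ be invariant, and let $x: A'\to\Omega$ be the map to the residue field at
a minimal prime. Let $V$ be a valuation ring of $\Omega$ containing $x(R)$. A
conjugate of $x$ maps $A$, hence $A'$, into $V$, and it agrees with $x$ on $f$. So
$x(f)$ lies in every such $V$, and is therefore a root of a monic polynomial over
$R$. Take the product of these polynomials over the minimal primes. A power of it
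vanishes at $f$.
\end{proof}

\begin{thm}
\label{thm:homeo}
The map $\psi$ is universally closed and surjective. Each geometric fiber is
connected, and its only closed point is the semi-simple representation. The map
$\nu$ is a finite universal homeomorphism.
\end{thm}

\begin{proof}
\emph{Closedness.} Let $R'$ be an $R$-algebra, and let $Z\subset X_{R'}$ be closed
and stable. Suppose that $z\in Z$ maps to $\fq\in\Spec R'$, and let
$\fq'\supset\fq$. Choose a valuation ring $V$ of $\kappa(z)$ dominating
$(R'/\fq)_{\fq'}$. By Lemma \ref{lem:lattice}, a conjugate of $z$ extends to
$\Spec V\to Z$, and the closed point maps to $\fq'$. So the image of the affine
scheme $Z$ is closed under specialization, hence closed \cite[Tag 00HY]{St}.

\emph{Fibers.} By (P2), each geometric fiber contains exactly one semi-simple
representation up to conjugacy. Put any $\rho$ in the fiber in block upper
triangular form, with simple diagonal blocks. Multiplying its $(i,j)$ block by
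$t^{j-i}$ gives a line in the fiber, which lies in the orbit of $\rho$ for
$t\neq0$ and equals $\rho^{ss}$ at $t=0$. So every non-empty closed stable subset
of the fiber contains $\rho^{ss}$. This proves the assertions on fibers. It also
shows that $f(\rho)=f(\rho^{ss})$ for $f\in A^{\GL_d}$.

\emph{Bijectivity of $\nu$ on geometric points.} Surjectivity follows from that of
$\psi$. Apply closedness to $R'=A^{\GL_d}$ and the graph of
$X\to\Spec A^{\GL_d}$. This map has closed and dense image, so it is surjective.
Two geometric points of $\Spec A^{\GL_d}$ with the same image under $\nu$
therefore lift to representations with the same semi-simplification. By the
previous paragraph, the two points are equal.

\emph{Finiteness of $\nu$.} If this fails, choose a stable ideal $I$ maximal such
that the invariants of $A'=A/I$ are not finite over $R$. Suppose that $f\neq0$ is
a nilpotent invariant of $A'$. Then $\Ann f$ and $fA'$ are non-zero stable ideals,
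so the outer terms of the exact sequence
\[
0 \longrightarrow (A'/\Ann f)^{\GL_d} \xrightarrow{\ f\ } (A')^{\GL_d}
\longrightarrow (A'/fA')^{\GL_d}
\]
are finite over $R$, which is absurd. Hence $(A')^{\GL_d}$ injects into
$A'_{\mathrm{red}}$. By Lemma \ref{lem:integral}, it lands in the integral closure
of $R$. The integral closure of a complete Noetherian local ring in a reduced
algebra of finite type is finite \cite[Tags 032W, 03GH]{St}. This contradicts the
choice of $I$.

Thus $\nu$ is finite, surjective and radicial.
\end{proof}

\subsection{Trace Identities}
\label{subsec:traces}
Let $R$ be arbitrary again. We treat two cases together.
\begin{itemize}
\item[(a)] $R$ is a $\bQ$-algebra. Put $\Lambda=\bQ$, $H=\GL_d$, $\delta=d$,
$e_1=1\in E$ and $\pi_1=1\in M_d(\Lambda)$.
\item[(b)] $E$ contains orthogonal idempotents $e_1,\dots,e_d$ with sum $1$ and
$D(\sum t_ie_i)=t_1\cdots t_d$. Put $\Lambda=\bZ$ and $\delta=1$. Let $H$ be the
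diagonal torus and $\pi_1,\dots,\pi_d$ the diagonal matrix units.
\end{itemize}
In both cases, taking $H$-invariants is exact and commutes with tensoring by a
$\Lambda$-module. Put $E_{ij}=e_iEe_j$ and $M_{ij}=\pi_iM_d(\Lambda)\pi_j$. For
$\sigma\in\fS_n$ define
\[
T_\sigma(x_1,\dots,x_n)=\prod_{\text{cycles of }\sigma}
T(x_mx_{\sigma(m)}x_{\sigma^2(m)}\cdots), \qquad
\Delta_n=\sum_{\sigma\in\fS_n}\sgn(\sigma)T_\sigma .
\]
Define $\tr_\sigma$ in the same way for matrices. The first part of the next lemma
is the multilinear part of Amitsur's formula, cf.\ \cite[Lem.\ 1.12]{Che}.

\begin{lem}
\label{lem:trace}
\leavevmode
\begin{enumerate}
\item The coefficient of $t_1\cdots t_n$ in $D(1+\sum t_mx_m)$ is
$\Delta_n(x_1,\dots,x_n)$.
\item $\Delta_{\delta+1}$ vanishes when all its arguments lie in one $E_{ii}$.
\item After any extension of scalars, $D(x)=\Delta_d(x,\dots,x)/d!$ in case (a),
and $D(x)=\Delta_d(e_1x,\dots,e_dx)$ in case (b).
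\end{enumerate}
\end{lem}

\begin{proof}
(1) Work modulo all $t_m^2$ and put $y=\sum_{m<n}t_mx_m$. Factoring out $1+y$
gives
\[
D(1+y+t_nx_n)=D(1+y)\Bigl(1+t_n\sum_{l\geq0}(-1)^l\,T(y^lx_n)\Bigr).
\]
The $l$th term lists the cycles of length $l+1$ through $n$, with their signs. Now
use induction on $n$.

(2) Let $y_m\in E_{ii}$. Multiplying the argument by $1-e_i+ce_i$, on which $D$
takes the value $c^\delta$, shows that $D(1-e_i+t_0e_i+\sum t_my_m)$ is
homogeneous of degree $\delta$. Set $t_0=1$ and apply (1).

(3) By (1) and homogeneity, $\Delta_d(x_1,\dots,x_d)$ is the coefficient of
$t_1\cdots t_d$ in $D(\sum t_mx_m)$. We have $D(\sum t_mx)=(\sum t_m)^dD(x)$, and
in case (b) we have $D(\sum t_me_mx)=t_1\cdots t_d\,D(x)$.
\end{proof}

\begin{lem}
\label{lem:relations}
Fix pairs $(i_m,j_m)$ for $1\leq m\leq n$. The $H$-invariant multilinear forms on
$\prod_m M_{i_mj_m}$ are spanned by the $\tr_\sigma$. Every $\Lambda$-linear
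relation among these is satisfied by the forms $T_\sigma$ on
$\prod_m E_{i_mj_m}$.
\end{lem}

\begin{proof}
Let $\sigma\in\fS_n$ and $Q\subset\{1,\dots,n\}$. For $m\in Q$, let $l\geq1$ be
least with $\sigma^l(m)\in Q$. Put $\sigma_0(m)=\sigma^l(m)$ and
$y_m=x_mx_{\sigma(m)}\cdots x_{\sigma^{l-1}(m)}$. For $\gamma\in\fS_Q$ we have
$T_{\gamma\sigma}(x)=c\,T_{\gamma\sigma_0}(y)$, where $c$ is the contribution of
the cycles of $\sigma$ that avoid $Q$. Hence
\begin{equation}
\label{eq:cut}
\sum_{\gamma\in\fS_Q}\sgn(\gamma)\,T_{\gamma\sigma}(x)
=\pm c\,\Delta_{|Q|}\bigl((y_m)_{m\in Q}\bigr).
\end{equation}

In case (a), Schur--Weyl duality says that the $\tr_\sigma$ span, and that their
relations are spanned by the $\sum_{\gamma\in\fS_Q}\sgn(\gamma)\tr_{\gamma\sigma}=0$
with $|Q|=d+1$ \cite[\S\S1, 4]{Pro76}. These hold for $T$ by \eqref{eq:cut} and
Lemma \ref{lem:trace}(2).

In case (b), the multilinear forms are the multiples of one monomial $\mu$. Call
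$\sigma$ \emph{admissible} if $j_m=i_{\sigma(m)}$ for all $m$. Then $\mu$ is
invariant exactly when an admissible $\sigma$ exists, and $\tr_\sigma=\mu$ for
each such $\sigma$. For all other $\sigma$, both $\tr_\sigma$ and $T_\sigma$
vanish. It remains to see that $T_\sigma$ is the same for all admissible $\sigma$.
Any two are linked by left multiplications by transpositions $(m\ m')$ with
$i_m=i_{m'}$, and these preserve admissibility. For $Q=\{m,m'\}$ and admissible
$\sigma$, both $y_m$ and $y_{m'}$ lie in $E_{i_mi_m}$. So \eqref{eq:cut} vanishes
by Lemma \ref{lem:trace}(2).
\end{proof}

\begin{thm}
\label{thm:good}
In cases (a) and (b), $A^{\GL_d}=R$ and $\psi$ is a good moduli space.
\end{thm}

\begin{proof}
Let $\Spec B\subset X$ be the locus where $\rho(e_i)=\pi_i$ for all $i$. We claim
that $[X/\GL_d]\cong[\Spec B/H]$. In case (a) there is nothing to prove. In case
(b), a representation on a vector bundle $V$ has
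$\det(\sum t_ie_i)=t_1\cdots t_d$, so each $e_iV$ is a line bundle. The scheme
$\Spec B$ is the $H$-torsor of their trivializations, which proves the claim. As
$H$-invariants are exact, it now suffices to prove that $B^H=R$.

Let $P_1=\bigoplus_{i,j}E_{ij}\otimes_\Lambda M_{ij}^\vee$ and $P=\Sym_RP_1$. Let
$\xi: E\to M_d(P)$ be the universal linear map with
$\xi(E_{ij})\subset M_{ij}\otimes P$. By Lemma \ref{lem:trace}(3), applied to $D$
and to $\det$, an algebra map with $\rho(e_i)=\pi_i$ has determinant $D$ as soon
as it has trace $T$. So $B=P/I$, where $I$ is generated by the invariants
$\tr\xi(x)-T(x)$ and by the entries of the matrices
\[
Z=\xi(x)\xi(y)-\xi(xy)\quad(x\in E_{il},\ y\in E_{lj}),
\qquad Z=\xi(e_i)-\pi_i .
\]

By Lemma \ref{lem:relations}, the module $(P_1^{\otimes n})^H$ is spanned by the
tensors $x_1\otimes\dots\otimes x_n\otimes\tr_\sigma$, and sending these to
$T_\sigma(x_1,\dots,x_n)$ is a well-defined linear map to $R$. This map is
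unchanged by permuting the factors. By exactness it descends to
$(\Sym^nP_1)^H$. We conclude that the traces $\tr(\xi(x_1)\cdots\xi(x_m))$
generate $P^H$, and that there is an $R$-algebra map
\[
\lambda: P^H\longrightarrow R,\qquad
\tr(\xi(x_1)\cdots\xi(x_m))\longmapsto T(x_1\cdots x_m).
\]

Each $Z$ lies in some $M_{ij}\otimes P$. The ideal generated by its entries is the
sum of the images of equivariant maps
$P_1^{\otimes n}\otimes M_{ij}^\vee\to P$. By exactness and Lemma
\ref{lem:relations}, the ideal $I^H$ of $P^H$ is therefore generated by the
$\tr\xi(x)-T(x)$ and the $\tr(\xi(x_1)\cdots\xi(x_m)Z)$ with $m\geq0$. The map
$\lambda$ kills all of these; for $Z=\xi(e_i)-\pi_i$, use $\xi(x)\pi_i=\xi(xe_i)$
and $T(e_i)=\delta=\tr\pi_i$.

So $\lambda$ induces a retraction of $R\to B^H=P^H/I^H$. This last map is also
surjective, since $\tr(\xi(x_1)\cdots\xi(x_m))$ equals $T(x_1\cdots x_m)$ in $B$.
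\end{proof}

\section{Algebraic Families of Representations of a Profinite Group}

We return to $G$, $\Db$ and $\br$, and assume that
$h=\dim_{\bar k}H^1(G,\ad\br)$ is finite. Under $\Phi_p$ this follows from
inflation--restriction to the kernel of $\br$. We need one more fact.
\begin{itemize}
\item[(P3)] A continuous pseudorepresentation of $G$ over a finite ring factors
through $G/U$ for some open normal subgroup $U$. The continuous deformations of
$\Db$ are pro-represented by a profinite local $W(k)$-algebra $R=R_\Db$ with
residue field $k$ \cite[Lem.\ 2.33, Prop.\ 3.3]{Che}.
\end{itemize}
Write $D: R[G]\to R$ for the universal deformation.

\subsection{Nil Algebras and Finiteness}

\begin{lem}
\label{lem:nil}
Given $r$ and $n$, there is an $N$ with the following property. If $J$ is a
non-unital $\bar k$-algebra on $r$ generators and $x^n=0$ for all $x\in J$, then
$J^N=0$.
\end{lem}

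\begin{proof}
It suffices to show that the universal such $J$ is nilpotent. Suppose not. Each
power of $J$ is a finitely generated ideal, so by Zorn's lemma some ideal is
maximal among those containing no power of $J$. The quotient $J'$ by it is
non-zero and has no non-zero nilpotent ideal. Let $s\geq2$ be least such that
$x^s=0$ on $J'$. As $\bar k$ is infinite, the coefficient
$\sum_i x^iyx^{s-1-i}$ of $t$ in $(x+ty)^s$ vanishes. Multiplying by $x^{s-1}$
gives $x^{s-1}yx^{s-1}=0$. So $x^{s-1}$ generates a nilpotent ideal, and
$x^{s-1}=0$ for all $x$. This contradicts the choice of $s$.
\end{proof}

Let $I$ be the kernel of $\br: \bar k[G]\to M_d(\bar k)$. Let $\mathcal N$ be the
set of two-sided ideals $\fb\subset k[G]$ such that an open subgroup of $G$ maps
to $1$ in $k[G]/\fb$, and $x^{2d}\in\fb\otimes_k\bar k$ for all $x\in I$.

\begin{prop}
\label{prop:smallest}
The set $\mathcal N$ has a smallest element $\fb_0$.
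\end{prop}

\begin{proof}
The set is closed under finite intersections, so it suffices to bound
$\dim k[G]/\fb$. We bound instead the dimension of the larger algebra
$S=\bar k[G]/(I\cap(\fb\otimes\bar k))$. Let $J\subset S$ be the image of $I$,
and let $V$ be the $S$-module $\br$.

The module $S/J\subset\End V$ is a direct summand of $V^d$. Every $S$-linear map
$S\to V$ kills $J$. Hence there are injections
\[
\Hom_S(J,V)\hookrightarrow\Ext^1_S(S/J,V)\hookrightarrow\Ext^1_S(V,V)^d
\hookrightarrow H^1(G,\ad\br)^d .
\]
The $S/J$-module $J/J^2$ is a direct sum of simple factors of $V$, so its maps to
$V$ separate points. Thus $\dim J/J^2\leq d^2h$. The ideal $J$ is nil and
finite-dimensional, hence nilpotent, so $d^2h$ elements generate it as an algebra.
Lemma \ref{lem:nil} with $n=2d$ now bounds $\dim J$ independently of $\fb$.
Finally, $\dim S/J\leq d^2$.
\end{proof}

\begin{prop}
\label{prop:noeth}
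The ring $R$ is Noetherian, and its topology is $\fm$-adic.
\end{prop}

\begin{proof}
Let $D'$ be a continuous deformation of $\Db$ to the dual numbers
$k[\varepsilon]$. The characteristic polynomial of $x\in I$ is $t^d$ modulo
$\varepsilon$. By (P1), $x^d$ is then a multiple of $\varepsilon$ in
$(k[\varepsilon][G]/\ker D')\otimes_k\bar k$, so $x^{2d}=0$ there. With (P3), this
shows that $k[G]\cap\ker D'$ belongs to $\mathcal N$. Hence $D'$ factors through
the fixed finite ring $(k[G]/\fb_0)[\varepsilon]$, and there are only finitely
many $D'$. So $R$ has finite tangent space, and it is a topological quotient of a
power series ring over $W(k)$ in finitely many variables.
\end{proof}

For $n\geq1$ and $U\subset G$ open and normal, let $E_{n,U}$ be the quotient of
$(R/\fm^n)[G/U]$ by the image of $\CH(D)$. Put $E=\varprojlim E_{n,U}$. This is
the quotient of $R[\![G]\!]$ by the closed Cayley--Hamilton ideal, which is the
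algebra used in \cite[\S3.2]{WE} and \cite{BIP}.

\begin{prop}
\label{prop:E}
The algebra $E$ is a finite $R$-module, and its topology is $\fm$-adic. The map
$R[G]\to E$ is surjective, and $D$ factors through it.
\end{prop}

\begin{proof}
Choose a finite set $\Sigma\subset G$ spanning $k[G]/\fb_0$. Every $x\in I$
satisfies $x^d=0$ in $E_{1,U}\otimes_k\bar k$, so $E_{1,U}$ is a quotient of
$k[G]/\fb_0$. By Nakayama's lemma, $\Sigma$ spans every $E_{n,U}$. By compactness,
$R^\Sigma\to E$ is surjective and is a topological quotient map.

For the last assertion, (P1) and (P3) show that $D\bmod\fm^n$ factors through
$E_{n,U}$ for small $U$. So if $x\in R[G]$ vanishes in $E$, the polynomial
identities $D(\sum t_ig_i+tx)=D(\sum t_ig_i)$, for $g_i\in G$, hold modulo every
$\fm^n$. Hence they hold over $R$, and $x\in\ker D$.
\end{proof}

\begin{rem}
When $p\leq n$, the bound in Lemma \ref{lem:nil} must depend on $r$. The
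augmentation ideal of $\bar k[x_1,x_2,\dots]/(x_1^p,x_2^p,\dots)$ satisfies
$x^p=0$ and is not nilpotent. So the uniform bound stated in
\cite[Prop.\ 2.15]{WE} fails in small characteristic. Bounding $J/J^2$ first
avoids the need for it.
\end{rem}

\subsection{Algebraization}
\label{subsec:alg}
As in \cite[\S3.1]{WE}, $\CRep_\Db$ is the fiber over $\Spf R$ of the map from
representations to pseudorepresentations. An object over an admissible
$\bZ_p$-algebra $B$ is thus a continuous map $R\to B$, together with a continuous
representation of $G$ on a projective $B$-module of rank $d$ whose determinant is
$D\otimes_RB$. Let $X=\Spec A$ be the scheme attached to $(R,E,D)$ in
\S\ref{subsec:defs}, and put $\Rep_\Db=[X/\GL_d]$.

\begin{proof}[Proof of Theorem A]
Proposition \ref{prop:noeth} shows that $R$ is Noetherian, and Proposition
\ref{prop:E} shows that $\Rep_\Db$ is of finite type.

(1) We compare $B$-points. By passing to the limit, we may assume that $B$ is
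discrete, so that $\fm^nB=0$ for some $n$. An object of $\CRep_\Db(B)$ is trivial
on some $U$, and it kills $\CH(D)$ by the Cayley--Hamilton theorem. So it factors
through $E$, and it does so uniquely because $R[G]\to E$ is surjective.
Conversely, a representation of $E$ over $B$ factors through $E/\fm^nE$, in which
an open subgroup of $G$ maps to $1$. So it is continuous on $G$.

(2) Apply Theorem \ref{thm:homeo} to $E$, and case (a) of Theorem \ref{thm:good}
to $E[1/p]$.

(3) The assertion may be checked after the faithfully flat base change
$W(k)\to W(k')$, with $k'/k$ finite. So we may assume that the simple factors of
$\br$ are defined over $k$. As they are distinct, $\br$ maps $E$ onto a block
diagonal algebra $\prod M_{d_i}(k)$. The kernel is nil modulo $\fm E$, by the
Cayley--Hamilton identity. Hence the $d$ diagonal matrix units lift to orthogonal
idempotents $e_i\in E$ with sum $1$.

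The polynomial $f(t)=D(\sum t_ie_i)$ satisfies
$f(s_1t_1,\dots,s_dt_d)=f(s)f(t)$ and $f(1,\dots,1)=1$. Its coefficients are
therefore orthogonal idempotents with sum $1$. Since $R$ is local, $f$ is a
monomial, and reduction modulo $\fm$ shows that $f=t_1\cdots t_d$. Case (b) of
Theorem \ref{thm:good} applies.
\end{proof}

\begin{rem}
The proof of (1) also covers the framed and Azumaya variants in
\cite[Thm.\ 3.8]{WE}, whose algebraizations are $X$ and $[X/\mathrm{PGL}_d]$. That
theorem records as well that $[X/\GL_d]\to\Spec A^{\GL_d}$ is an adequate moduli
space. This holds for every affine $\GL_d$-scheme \cite[\S9]{Alp}, and we have not
used it.
\end{rem}

\section{Potentially Semi-Stable Loci and Pseudodeformation Rings}

\subsection{Background and Notation}
Let $G=G_K$, which satisfies $\Phi_p$. Replace $R$, $E$ and $A$ by their base
changes from $W(k)$ to $\cO$, and let $\hat A$ be the $\fm$-adic completion of
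$A$. The rings $R[1/p]$, $A[1/p]$ and $\hat A[1/p]$ are excellent and Jacobson,
and their residue fields at closed points are finite over $F$; for $\hat A$ see
\cite{Val} and \cite[Lem.\ 7.1.9]{dJ}. Formal smoothness over $\bQ_p$, as used in
\cite[Thm.\ B]{WE}, amounts to regularity.

Choose a finite Galois extension $L/K$ whose inertia group lies in $\ker\tau$, and
an interval $[a,b]$ containing the weights of $\bv$. Let $\cC$ be the category of
$p$-adic representations of $G_K$ that are semi-stable over $L$, with Hodge--Tate
weights in $[a,b]$. It contains the representations of type $(\tau,\bv)$ and is
closed under sums and subquotients. The functors $D_{\mathrm{st},L}$ and
$\mathrm{gr}\,D_{\mathrm{dR}}$ are exact on it \cite{Fon}. So for $V\in\cC$ free
over a finite local $F$-algebra $B$, their values are $B$-flat and commute with
base change. Representations of a finite group in characteristic zero are rigid
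and semi-simple, so we obtain the first of the following facts.
\begin{itemize}
\item[(H1)] Whether such a $V$ has type $(\tau,\bv)$ depends only on
$(V/\fm_BV)^{ss}$.
\item[(H2)] Let $M$ be a continuous $G_K$-module, finite free over $\bZ_p$. If
every $M/p^nM$ is a quotient of a $G_K$-stable lattice in an object of $\cC$, then
$M[1/p]\in\cC$. This is the main theorem of \cite{Liu}, applied over $L$ after a
twist.
\item[(H3)] Let $S$ be a complete Noetherian local $\cO$-algebra with finite
residue field, and let $G_K\to\GL_d(S)$ be continuous. Then $S[1/p]$ has a
quotient whose points in finite $F$-algebras are exactly those of type
$(\tau,\bv)$ \cite[Thm.\ 2.7.6, Cor.\ 2.7.7]{Kis}.
\item[(H4)] When $S$ is a framed deformation ring, this quotient is reduced,
locally a complete intersection, and equi-dimensional, of a dimension depending
only on $\bv$. In the crystalline case it is regular. See
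\cite[Thms.\ 3.3.4, 3.3.8]{Kis}, \cite{Bel} and \cite[\S3.3]{BG}.
\end{itemize}
We also use \cite[Thm.\ 3]{Ses}: for an $R$-algebra $A'$ of finite type with a
$\GL_d$-action, closed stable subsets of $\Spec A'$ have closed images in
$\Spec (A')^{\GL_d}$, and disjoint ones have disjoint images.

\subsection{Universal Families of a Given Type}
\label{subsec:loci}
Following the idea of \cite{WWE}, we impose $\cC$ on $E$. Consider the two-sided
ideals $\fb\subset E$ such that $E/\fb$ is finite free over $\bZ_p$ and
$(E/\fb)[1/p]\in\cC$. They are closed under finite intersections. Let $\fa$ be the
intersection of all of them, and let $\Spec A^\cC\subset X$ be the stable closed
subscheme where $\rho(\fa)=0$.

\begin{lem}
\label{lem:C}
A point $\rho$ of $X$ in a finite $F$-algebra $B$ lies on $\Spec A^\cC$ if and
only if the representation $B^d$ belongs to $\cC$.
\end{lem}

\begin{proof}
The image of $R$ in $B$ is finite over $\cO$, so $M=\rho(E)$ is finite free over
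$\bZ_p$. The representation $M[1/p]$ embeds in a power of $B^d$, and $B^d$ is a
quotient of a power of $M[1/p]$. So one belongs to $\cC$ exactly when the other
does. If they do, then $\ker\rho$ is one of the $\fb$. Conversely, suppose that
$\rho(\fa)=0$. By compactness, the open ideal $\ker\rho+p^nE$ contains some $\fb$.
So $M/p^nM$ is a quotient of $E/\fb$, and (H2) applies.
\end{proof}

\begin{lem}
\label{lem:components}
On each irreducible component of $\Spec A^\cC[1/p]$, either all closed points have
type $(\tau,\bv)$ or none does.
\end{lem}

\begin{proof}
Let $\fp\not\ni p$ be a minimal prime of $A^\cC$, and let $A'$ be the
normalization of $A^\cC/\fp$. It is finite over $A$. The group $\GL_d$ acts on it,
being smooth with connected fibers. By Lemma \ref{lem:integral}, $(A')^{\GL_d}$ is
a domain integral over the Henselian ring $R$, so it is local. By Seshadri's
theorem, any two non-empty closed stable subsets of $\Spec A'$ meet. Hence there
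is a smallest one, and it contains a closed point $y$ above $\fm$. Let $S$ be the
complete local ring at $y$. It is a domain, since $A'$ is normal and excellent.

Suppose that a closed point $\fn$ of $\Spec S[1/p]$ has type $(\tau,\bv)$. By
Lemma \ref{lem:C} and (H1), so does each $S[1/p]/\fn^i$. The ideal given by (H3)
then lies in $\bigcap\fn^i=0$. So either all closed points of $\Spec S[1/p]$ have
type $(\tau,\bv)$ or none does.

Now let $z$ be a closed point of $\Spec A'[1/p]$, with image $\fq\in\Spec R$. The
closure in $\Spec A'$ of the fiber over $\fq$ is stable, so it contains $y$. As
$S$ is faithfully flat over $A'_y$, some closed point of $\Spec S[1/p]$ lies over
$\fq$. This point and $z$ have the same semi-simplification. We conclude by (H1).
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:components}, the closed points of type $(\tau,\bv)$ are those of
a union of connected components of $\Spec A^\cC[1/p]$. Let $A^{\tau,\bv}$ be the
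image of $A$ in the corresponding factor of $A^\cC[1/p]$, and put
$\Rep^{\tau,\bv}_\Db=[\Spec A^{\tau,\bv}/\GL_d]$. By Lemma \ref{lem:C} and (H1),
it has the required points. So does its completion, whose framed version has
coordinate ring $\hat A^{\tau,\bv}=\hat A\otimes_AA^{\tau,\bv}$.

Let $z$ be a closed point of $\Spec A^{\tau,\bv}[1/p]$ or of
$\Spec\hat A^{\tau,\bv}[1/p]$. After enlarging $F$, we may assume that $z$ maps
$A$ onto $\cO$; in the first case we conjugate it using Lemma \ref{lem:lattice}.
Let $S$ be the completion of $A$ at the reduction of $z$. By Theorem A(1), $S$ is
a framed deformation ring. The ring $S[1/p]\otimes_AA^{\tau,\bv}$ equals the
quotient in (H3), because the two have the same points in finite $F$-algebras.

Each $A/(\ker z)^i$ is local and finite over $\cO$. Hence $A[1/p]$, $\hat A[1/p]$
and $S[1/p]$ have the same completion at $z$. So the properties in (H4), including
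the value of the dimension, hold at every closed point $z$, and therefore
everywhere. Finally, the regular locus of a reduced excellent scheme is open and
dense.
\end{proof}

\subsection{Pseudodeformation Rings of a Given Type}
\label{subsec:rings}

\begin{proof}[Proof of Theorem C]
The ring $R^{\tau,\bv}_\Db$ is the image of $R$ in $A^{\tau,\bv}$. Since $\psi$ is
closed, a point lies on $\Spec R^{\tau,\bv}_\Db$ exactly when its geometric fiber
meets $\Rep^{\tau,\bv}_\Db$. By Theorem \ref{thm:homeo}, this happens exactly when
the semi-simple point of the fiber lies on $\Rep^{\tau,\bv}_\Db$.

The ring $R^{\tau,\bv}_\Db[1/p]$ is a subring of $A^{\tau,\bv}[1/p]$, so it is
reduced. A reduced quotient of a Jacobson ring is determined by its closed points,
which gives uniqueness. By Theorem \ref{thm:good} and the exactness of invariants
in characteristic zero,
\[
R^{\tau,\bv}_\Db[1/p]=A^{\tau,\bv}[1/p]^{\GL_d}.
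\]
So it is a direct summand of $A^{\tau,\bv}[1/p]$, which is regular in the
crystalline case. A subring that is a direct summand of a regular Noetherian
$\bQ$-algebra is pseudo-rational \cite[Thm.\ A]{Sch}.
\end{proof}

\end{document}
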